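\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\transO}{\Omega^{\Omega}}
\newcommand{\symO}{\mathrm{Sym}(\Omega)}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Small topologies on full transformation monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every infinite set $\Omega$ we determine the least weight of a $T_1$ semigroup topology on the full transformation monoid $\transO$ other than the pointwise topology. This cardinal is also the exact bound for automatic continuity, and it equals $|\Omega|^{\aleph_0}$ unless $|\Omega|$ is submeasurable. Thus, below the first submeasurable cardinal, $\transO$ has a unique $T_1$ semigroup topology of weight $|\Omega|$ if and only if $|\Omega|^{\aleph_0}>|\Omega|$. We also list all the first countable $T_1$ shift-continuous topologies on $\transO$. There are exactly $\aleph_0$ of them if $\Omega$ is countable, and only the discrete one otherwise. Finally, we show that every locally compact $T_1$ shift-continuous topology on $\transO$ is discrete, which answers a question of Mesyan, Mitchell, and P\'eresse.
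\end{abstract}

\section{Introduction}

A topology on a semigroup is a \emph{semigroup topology} if it makes multiplication jointly continuous, and is \emph{shift-continuous} if it makes multiplication continuous in each variable separately. For some large groups and semigroups the algebra leaves only one reasonable choice of such a topology. We first recall what is known about the two basic examples, the symmetric group $\symO$ and the full transformation monoid $\transO$ of an infinite set $\Omega$.

Gaughan~\cite{Gaughan} proved that the pointwise topology is the weakest Hausdorff group topology on $\symO$, and that the discrete topology is the only locally compact one. For countable $\Omega$, Kechris and Rosendal~\cite{KR} showed that all homomorphisms from $\symO$ to separable groups are continuous, so that the pointwise topology is the only separable Hausdorff group topology. For uncountable $\Omega$ set theory intervenes: Shelah and Thomas~\cite{ST} found that measurable cardinals give rise to unexpected subgroups of small index.

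The corresponding study of $\transO$ was begun by Mesyan, Mitchell, and P\'eresse~\cite{MMP}. They proved that every $T_1$ shift-continuous topology on $\transO$ contains the pointwise topology $\P$, and that $\P$ is the only Polish shift-continuous topology when $\Omega$ is countable~\cite[Theorems 3.1 and 3.4]{MMP}. They also showed that a locally compact $T_1$ shift-continuous topology has an isolated point if $|\Omega|$ has uncountable cofinality, and asked whether, for some $\Omega$, there is a locally compact $T_1$ semigroup topology with no isolated points~\cite[Theorem 6.4 and Question 6.5]{MMP}. Their uniqueness theorem was later extended by Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne, and P\'eresse~\cite{EJMMMP}: for countable $\Omega$, the only second countable $T_1$ semigroup topology on $\transO$ is $\P$, and every homomorphism from $\transO$ to a second countable topological semigroup is continuous. Polish topologies on related monoids are studied in~\cite{BE, BEMP, EJMPP, PS}.

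In this paper we find what becomes of the uniqueness theorem when $\Omega$ is not assumed to be countable, and when the topology is not assumed to be separable or complete.

In Section~\ref{basics-section} we attach to $\kappa=|\Omega|$ a cardinal $\theta(\kappa)$. It equals $\kappa^{\aleph_0}$ whenever $\kappa$ is not submeasurable, and so for all $\kappa$ below the first weakly inaccessible cardinal. Our first main result, Theorem~\ref{weight-thrm}, says that every homomorphism from $\transO$ to a topological semigroup of weight less than $\theta(\kappa)$ is continuous, and that this bound is optimal for every $\kappa$. Consequently, $\P$ is the only $T_1$ semigroup topology of weight at most $\kappa$ if and only if $\theta(\kappa)>\kappa$ (Corollary~\ref{unique-cor}). For instance, uniqueness holds for $\aleph_\omega$, fails for $2^{\aleph_0}$, and holds for $\aleph_1$ exactly when the continuum hypothesis is false.

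Our second main result, Theorem~\ref{class-thrm}, lists all the first countable $T_1$ shift-continuous topologies on $\transO$ for countable $\Omega$. There are countably many, and all are semigroup topologies. In Corollary~\ref{metric-cor} we read off the metrizable and the completely metrizable ones, and find that only $\P$ is both separable and regular. In Theorem~\ref{compact-thrm} we complete the classification by showing that for uncountable $\Omega$ only the discrete topology remains. The same theorem gives the full analogue for $\transO$ of Gaughan's result on local compactness, and so a negative answer to the question above. We end with a question about shift-continuous topologies of small weight that our methods leave open.

\section{Topological semigroups and submeasures}\label{basics-section}

Throughout, $\Omega$ is an infinite set, $\kappa=|\Omega|$, and $\N=\{0,1,\dots\}$. Transformations are written to the right of their arguments and composed from left to right. The \emph{rank} of $f\in\transO$ is $|(\Omega)f|$, and $I_\lambda$ denotes the ideal of transformations of rank less than $\lambda$ (so $I_0=\emptyset$). For $f,g\in\transO$ and $X\subseteq\Omega$ put
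$$D(f,g)=\set{\alpha\in\Omega}{(\alpha)f\neq(\alpha)g},\qquad [f:X]=\set{g\in\transO}{D(f,g)\cap X=\emptyset}.$$
The sets $[f:X]$ with $X$ finite are a base for the \emph{pointwise topology} $\P$. The \emph{weight} of a space is the least cardinality of a base, and its \emph{density} is the least cardinality of a dense subset. Thus $\P$ is a Hausdorff semigroup topology of weight $\kappa$. We use the following result freely.

\begin{theorem}[{\cite[Theorem 3.1]{MMP}}]\label{point-finer}
Every $T_1$ shift-continuous topology on $\transO$ contains $\P$.
\end{theorem}

In particular, such a topology is Hausdorff, and if $L$ is compact in it, then $(\alpha)L$ is finite for every $\alpha\in\Omega$.

A \emph{continuous submeasure} on $\Omega$ is a monotone, finitely subadditive function $\phi$ from the power set of $\Omega$ to $[0,1]$, such that $\phi(X_n)\to0$ whenever $X_0\supseteq X_1\supseteq\cdots$ have empty intersection. A set $X$ is \emph{null} if $\phi(X)=0$. Since $|\phi(X)-\phi(Y)|\leq\phi(X\triangle Y)$, the function $\phi$ preserves limits of monotone sequences, and so countable unions of null sets are null. Also $\phi$ tends to $0$ along any sequence of disjoint sets, and so every family of disjoint non-null sets is countable.

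We call $\phi$ \emph{free} if all finite sets are null but $\Omega$ is not, and we call $\kappa$ \emph{submeasurable} if $\Omega$ carries a free continuous submeasure. This is the case if there is a measurable cardinal $\mu\leq\kappa$. Conversely, the null sets of a free continuous submeasure form a nontrivial $\sigma$-complete $\sigma$-saturated ideal. So if $\kappa$ is submeasurable, then by theorems of Ulam and Tarski~\cite[Chapter 10]{Jech} there is a weakly inaccessible $\mu\leq\kappa$ that is either measurable or at most $2^{\aleph_0}$.

Given a free continuous submeasure $\phi$, let $\delta(\phi)$ be the density of $\transO$ in the pseudometric $d_\phi(f,g)=\phi(D(f,g))$. Considering the constant functions, we see that $\delta(\phi)\geq\kappa$. Define
$$\theta(\kappa)=\min\big(\{\kappa^{\aleph_0}\}\cup\set{\delta(\phi)}{\phi\text{ is a free continuous submeasure on }\Omega}\big).$$
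Then $\kappa\leq\theta(\kappa)\leq\kappa^{\aleph_0}$, and $\theta(\kappa)=\kappa^{\aleph_0}$ if $\kappa$ is not submeasurable.

\section{The pointwise topology}

We start with the topologies that make our bound optimal.

\begin{lem}\label{upper-lem}
There is a semigroup topology on $\transO$ of weight at most $\theta(\kappa)$ that strictly contains $\P$.
\end{lem}

\begin{proof}
The sets $[f:X]$ with $X$ countable are a base of cardinality $\kappa^{\aleph_0}$ for a topology strictly containing $\P$. It is a semigroup topology, since $[f:X][g:(X)f]\subseteq[fg:X]$.

Now let $\phi$ be a free continuous submeasure, and let $\T$ be the least topology that makes all the maps $x\mapsto ax$ $(a\in\transO)$ continuous into $(\transO,d_\phi)$. Since $d_\phi(ax,a'x)\leq d_\phi(a,a')$, and uniform limits of continuous maps are continuous, it is enough to let $a$ range over a $d_\phi$-dense set. Hence $\T$ has weight at most $\delta(\phi)$. It is a semigroup topology, because
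$$d_\phi(ax'y',axy)\leq d_\phi(ax',ax)+d_\phi((ax)y',(ax)y).$$
Taking $a$ constant shows that $\P\subseteq\T$. Finally, for any $f$ the $\T$-open set $\set{x}{d_\phi(x,f)<\phi(\Omega)}$ contains no $[f:X]$ with $X$ finite, so $\T\neq\P$.
\end{proof}

For the lower bound we distinguish two cases. Let us say that a topology $\T$ on $\transO$ \emph{respects sequences} if every $\P$-convergent sequence converges in $\T$ to the same limit.

\begin{lem}\label{tree-lem}
If a shift-continuous topology $\T$ on $\transO$ does not respect sequences, then it has a discrete subspace of cardinality $\kappa^{\aleph_0}$.
\end{lem}

\begin{proof}
There are $U\in\T$, $f\in U$, and $f_k\notin U$ $(k\in\N)$ such that $f_k\to f$ pointwise. For each $\alpha\in\Omega$ choose $n_\alpha\in\N$ with $(\alpha)f_k=(\alpha)f$ for all $k\geq n_\alpha$. Fix a bijection $(\alpha,w)\mapsto\langle\alpha,w\rangle$ from $\Omega\times\bigcup_{n\in\N}\Omega^n$ to $\Omega$. For $s\in\Omega^\N$ define $e_s,b_s\in\transO$ by $(\alpha)e_s=\langle\alpha,(s_0,\dots,s_{n_\alpha-1})\rangle$ and
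$$(\langle\alpha,w\rangle)b_s=\left\{\begin{array}{ll}
(\alpha)f&\text{if $w$ is an initial segment of $s$,}\\
(\alpha)f_k&\text{if $k$ is least such that $w_k\neq s_k$.}
\end{array}\right.$$
Then $e_sb_s=f$. Let $t\neq s$, and let $k$ be least such that $t_k\neq s_k$. If $n_\alpha>k$, then $(\alpha)e_tb_s=(\alpha)f_k$, and if $n_\alpha\leq k$, then $(\alpha)e_tb_s=(\alpha)f=(\alpha)f_k$. Thus $e_tb_s=f_k$. So the open set $\set{x}{xb_s\in U}$ contains $e_s$, and contains no $e_t$ with $t\neq s$.
\end{proof}

In the other case we pass to an abelian group. Make $\Omega$ into a vector space over the field with two elements, and let $G$ be the set $\transO$ under pointwise addition. Then $\P$ is a group topology on $G$. For $x\in G$ and $X\subseteq\Omega$, let $\supp(x)=D(x,0)$, and let $x_X\in G$ agree with $x$ on $X$ and vanish elsewhere. The next proof factors transformations through permutations, as in~\cite[Proposition 3.3]{MMP}.

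\begin{lem}\label{group-lem}
Let $\T$ be a semigroup topology on $\transO$ that respects sequences. Then there is a group topology $\T'\supseteq\T$ on $G$ with the following properties.
\begin{enumerate}
\item[$(1)$] The weight of $\T'$ is at most that of $\T$.
\item[$(2)$] $\T'$ respects sequences.
\item[$(3)$] For every $x\in G$, the map $y\mapsto x_{\supp(y)}$ is continuous in $\T'$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a bijection $(\alpha,\beta,\gamma)\mapsto\langle\alpha,\beta,\gamma\rangle$ from $\Omega^3$ to $\Omega$, and for $x\in G$ define $\hat x\in\transO$ by
$$(\langle\alpha,\beta,\gamma\rangle)\hat x=\langle\alpha,\beta+(\alpha)x,\gamma\rangle.$$
Let $\T'$ consist of the preimages of the members of $\T$ under $x\mapsto\hat x$. This map turns sums into products, and inversion in $G$ is the identity map, so $\T'$ is a group topology. Clearly (1) holds, and (2) holds because $x\mapsto\hat x$ is continuous in $\P$. If $(\alpha)a=\langle\alpha,0,0\rangle$ and $(\langle\alpha,\beta,\gamma\rangle)b=\beta$, then $a\hat xb=x$ for all $x$, and hence $\T\subseteq\T'$.

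For (3), fix $x$. Let $c$ take each $\xi=\langle\alpha,\beta,\gamma\rangle$ to $\langle\alpha,0,\xi\rangle$, and let $d$ take $\langle\alpha,\beta,\xi\rangle$ to $\xi$ if $\beta=0$, and to $(\xi)\hat x$ otherwise. Then $c\hat yd=\widehat{x_{\supp(y)}}$ for all $y$, which gives (3).
\end{proof}

The link between sequential continuity on products and large cardinals goes back to Mazur~\cite{Mazur}, and the construction of $\phi$ below follows the work on submeasures in~\cite{BGJ, BH}. What we need in addition is that $d_\phi$ is continuous in $\T'$, and this is where property (3) enters.

\begin{lem}\label{submeasure-lem}
Let $\T'\not\subseteq\P$ be a group topology on $G$ that satisfies $(2)$ and $(3)$ of Lemma~\ref{group-lem}. Then there is a free continuous submeasure $\phi$ such that every open $d_\phi$-ball belongs to $\T'$.
\end{lem}

\begin{proof}
Some $V\in\T'$ contains $0$ but is not a $\P$-neighbourhood of $0$. By Markov's theorem~\cite[Theorem 3.3.9]{AT}, there is a $\T'$-continuous function $\|\cdot\|:G\to[0,1]$ such that $\|0\|=0$, $\|x+y\|\leq\|x\|+\|y\|$, and $\|x\|=1$ for $x\notin V$. Put
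$$\psi(X)=\sup\set{\|x\|}{\supp(x)\subseteq X},\qquad \phi(X)=\inf\set{\psi(X\setminus Y)}{Y\text{ finite}}.$$
Both functions are monotone and subadditive. If the sets $X_n$ decrease to $\emptyset$ and $\supp(x_n)\subseteq X_n$, then $x_n\to0$ pointwise, and so $\|x_n\|\to0$. Hence $\psi$ and $\phi$ are continuous submeasures. The choice of $V$ gives $\phi(\Omega)=1$, so $\phi$ is free. Since $d_\phi(x,x+y)\leq\psi(\supp(y))$, it remains to prove that
\begin{equation*}\tag{$\dagger$}
\psi(\supp(y))\to0\quad\text{as}\quad y\to0\text{ in }\T'.
\end{equation*}
From now on ``null'' refers to $\psi$. Note that $X\mapsto\|x_X\|$ preserves limits of monotone sequences, as $\big|\|x_X\|-\|x_Y\|\big|\leq\psi(X\triangle Y)$.

Say that $x\in G$ \emph{detects} $W\subseteq\Omega$ if $X\cap W$ is null whenever $\|x_X\|=0$. We claim that every non-null set $Y$ has a non-null subset that is detected by some $x$. Choose $z$ with $\supp(z)\subseteq Y$ and $\|z\|>0$. The family of all $Z\subseteq Y$ with $\|z_Z\|=0$ contains $\emptyset$ and is closed under unions of increasing sequences. It has a member $Z$ such that $Z'\setminus Z$ is null for every member $Z'\supseteq Z$, since otherwise a transfinite recursion would produce $\aleph_1$ disjoint non-null sets. Let $W=Y\setminus Z$ and $x=z_W$. Then $\|x\|\geq\|z\|-\|z_Z\|>0$, so $W$ is not null. If $\|x_X\|=0$, then $Z\cup(X\cap W)$ is in the family, and so $X\cap W$ is null. This proves the claim.

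A maximal family of disjoint non-null detected sets is countable, and by the claim its union has null complement. Hence there are $x^0,x^1,\ldots\in G$ such that $X$ is null whenever $\|x^i_X\|=0$ for all $i$.

Suppose that $(\dagger)$ fails. Then, by (3), there is $\varepsilon>0$ such that for any finitely many $x\in G$ we can make the numbers $\|x_X\|$ simultaneously as small as we please, with $\psi(X)\geq\varepsilon$. So we can choose $X_0,X_1,\dots$ recursively such that $\psi(X_n)\geq\varepsilon$ and
$$\big\|x^i_{X_n\setminus(X_m\cup\dots\cup X_{n-1})}\big\|<2^{-n}\quad\text{for all }i,m\leq n.$$
Let $Y_m=\bigcup_{n\geq m}X_n$ and $Y=\bigcap_mY_m$. Then $\psi(Y_m)\geq\varepsilon$, and $\|x^i_{Y_m}\|\leq2^{1-m}$ for $i\leq m$. In the limit, $\psi(Y)\geq\varepsilon$ and $\|x^i_Y\|=0$ for all $i$, contrary to the choice of the $x^i$.
\end{proof}

We can now prove the first main result. Note that no separation axiom is assumed in (1) or (2).

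\begin{theorem}\label{weight-thrm}
Let $\Omega$ be a set of infinite cardinality $\kappa$. Then the following hold.
\begin{enumerate}
\item[$(1)$] Every semigroup topology on $\transO$ of weight less than $\theta(\kappa)$ is contained in $\P$, and equals $\P$ if it is $T_1$.
\item[$(2)$] Every homomorphism from $(\transO,\P)$ to a topological semigroup of weight less than $\theta(\kappa)$ is continuous.
\item[$(3)$] Some Hausdorff semigroup topology on $\transO$ of weight exactly $\theta(\kappa)$ strictly contains $\P$. Hence the bound in $(1)$ and $(2)$ is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\T\not\subseteq\P$ be a semigroup topology. If $\T$ does not respect sequences, then its weight is at least $\kappa^{\aleph_0}$, by Lemma~\ref{tree-lem}. Otherwise take $\T'$ and $\phi$ from Lemmas~\ref{group-lem} and~\ref{submeasure-lem}. Every $\T'$-dense set is $d_\phi$-dense, so the weight of $\T'$, and hence that of $\T$, is at least $\delta(\phi)$. In either case $\T$ has weight at least $\theta(\kappa)$. The last assertion follows from Theorem~\ref{point-finer}.

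(2) The preimages of the open sets form a semigroup topology on $\transO$, to which (1) applies.

(3) This follows from (1) and Lemma~\ref{upper-lem}.
\end{proof}

\begin{cor}\label{unique-cor}
The pointwise topology is the only $T_1$ semigroup topology on $\transO$ of weight at most $\kappa$ if and only if $\theta(\kappa)>\kappa$. This condition can be restated as follows.
\begin{enumerate}
\item[$(1)$] If $\kappa$ is not submeasurable, it says that $\kappa^{\aleph_0}>\kappa$.
\item[$(2)$] If $\kappa$ is a strong limit, it says that $\cf(\kappa)=\aleph_0$ and $\kappa$ is not submeasurable.
\item[$(3)$] Under the generalised continuum hypothesis, it says that $\cf(\kappa)=\aleph_0$ and there is no measurable cardinal below $\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement and (1) are immediate.

(2) A strong limit $\kappa$ satisfies $\kappa^{\aleph_0}>\kappa$ precisely when $\cf(\kappa)=\aleph_0$. So we need only show that in this case $\delta(\phi)\leq\kappa$ for any free continuous submeasure $\phi$. Write $\Omega$ as the union of an increasing sequence of sets $\Omega_n$ with $|\Omega_n|<\kappa$. For any $f\in\transO$, the sets $\Omega_n\cap(\Omega_n)f^{-1}$ increase to $\Omega$. Hence the transformations that map some $\Omega_n$ into itself and fix all other points are $d_\phi$-dense, and there are only $\kappa$ of them.

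(3) Under this hypothesis, $\kappa^{\aleph_0}>\kappa$ only if $\kappa$ is a strong limit of countable cofinality, and no weakly inaccessible cardinal is at most $2^{\aleph_0}$. Now apply (2).
\end{proof}

If $\Omega$ is countable, then $\P$ is metrizable, and so any topology that respects sequences is contained in $\P$. In that case Lemma~\ref{tree-lem} shows that Theorem~\ref{weight-thrm} remains true when multiplication is only assumed to be separately continuous. For large $\Omega$, on the other hand, uniqueness among shift-continuous topologies always fails.

\begin{eg}\label{shift-eg}
Let $\kappa\geq\beth_\omega$. By Shelah's revised GCH theorem~\cite{Shelah}, there are an infinite regular $\mu<\beth_\omega$ and a family of $\kappa$ subsets of $\Omega\times\Omega$, each of size $\mu$, such that every subset of size $\mu$ is covered by fewer than $\mu$ members of the family. Let $\mathcal J$ be the set of injective partial functions $p\subseteq\Omega\times\Omega$ with $|p|=\mu$. Since $2^\mu<\kappa$, there is $\mathcal D\subseteq\mathcal J$ with $|\mathcal D|\leq\kappa$ such that every member of $\mathcal J$ contains a member of $\mathcal D$.

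For $p\in\mathcal J$ let $W_p=\set{x\in\transO}{|x\cap p|=\mu}$, and let $\T$ be generated by $\P$ and the sets $W_p$. Each $W_p$ is the union of the $W_q$ with $q\in\mathcal D$ and $q\subseteq p$, so $\T$ has weight at most $\kappa$. Also $\T\neq\P$, since $W_p$ contains no element of finite rank. Finally, suppose that $axb\in W_p$, let $X$ be the domain of $axb\cap p$, and let $q$ be the restriction of $x$ to $(X)a$. As $ax$ is injective on $X$, we have $q\in\mathcal J$, $x\in W_q$, and $aW_qb\subseteq W_p$. Hence $\T$ is shift-continuous. \hfill\qedsymbol
\end{eg}

\section{First countable topologies}

In this section $\Omega=\N$. We write $[f:k]$ for $[f:\{0,\dots,k-1\}]$ and $I$ for $I_{\aleph_0}$. Note that $I_{\aleph_1}=\transO$.

Our topologies depend on two parameters. The first governs the neighbourhoods of the elements of finite rank, and plays a role similar to that of the waning functions used in~\cite{BEMP} for the symmetric inverse monoid. A \emph{rank sequence} is a sequence $\lambda$ of cardinals $\aleph_1\geq\lambda_1\geq\lambda_2\geq\cdots$ such that, for each $n$, either $\lambda_n=0$ or $\lambda_n>\max\{n,2\}$. Such a sequence is eventually constant, and its final value $\lambda_\infty$ is $0$, $\aleph_0$, or $\aleph_1$.

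The second parameter is one of the following seven \emph{types}, each of which assigns a subset of $\transO$ to every $f\in\transO$:
\begin{align*}
A(f)&=\set{g}{(D(f,g))f\text{ is finite}}, & E(f)&=\{f\},\\
B(f)&=\set{g}{(D(f,g))g\text{ is finite}}, & E^+(f)&=\{f\}\cup I,\\
C(f)&=A(f)\cap B(f), & C^+(f)&=C(f)\cup I,\\
P(f)&=\transO.
\end{align*}
A pair $(\lambda,K)$ consisting of a rank sequence and a type is \emph{compatible} if it conforms to this table.
$$\begin{array}{c|l}
\lambda_\infty&K\\ \hline
0&E\\
\aleph_0&E,\ C,\ E^+,\ C^+,\ B\\
\aleph_1&E,\ C,\ A,\ P
\end{array}$$
There are exactly $\aleph_0$ compatible pairs. Given one, put
$$N(f)=\left\{\begin{array}{ll}
\{f\}\cup I_{\lambda_n}&\text{if $f$ has finite rank $n$,}\\
K(f)&\text{if $f$ has infinite rank.}
\end{array}\right.$$

\begin{prop}\label{construct-prop}
For each compatible pair $(\lambda,K)$ there is a Hausdorff semigroup topology $\T_{\lambda,K}$ on $\transO$ in which the sets $N(f)\cap[f:k]$ $(k\in\N)$ are a neighbourhood base at $f$, for every $f$. Distinct pairs give distinct topologies.
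\end{prop}

\begin{proof}
For all $a,b,f,g,h\in\transO$ we have $(D(afb,agb))a\subseteq D(f,g)$ and
$$(D(f,h))f\subseteq(D(f,g))f\cup(D(g,h))g.$$
Also $g\in B(f)$ if and only if $f\in A(g)$, and $B(f)=I$ when $f\in I$. It follows that every type satisfies $aK(f)b\subseteq K(afb)$, and $K(g)\subseteq K(f)$ for $g\in K(f)$. Hence $K(f)K(g)\subseteq K(fg)$. Moreover, compatibility gives $K(f)\subseteq N(f)$ for all $f$.

To obtain a topology it suffices to check that, for fixed $f$ and large $k$, we have $N(g)\subseteq N(f)$ for all $g\in N(f)\cap[f:k]$. We may assume that $N(f)\neq\transO$. If $f$ has finite rank $n$, then for large $k$ the rank of $g$ is finite and at least $n$, so $N(g)\subseteq\{g\}\cup I_{\lambda_n}\subseteq N(f)$. If $f$ and $g$ have infinite rank, then $N(g)=K(g)\subseteq K(f)$. If $f$ has infinite rank and $g$ does not, then $K\in\{E^+,C^+,B\}$ and $\lambda_\infty=\aleph_0$. For large $k$ the rank of $g$ is then so large that $N(g)=I\subseteq K(f)$.

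The resulting topology contains $\P$. To see that multiplication is continuous it is therefore enough to show that $f'g'\in N(fg)$ for all $f'\in N(f)$ and $g'\in N(g)$. This is clear if $f'\in K(f)$ and $g'\in K(g)$. Otherwise one of $f,g$ has some finite rank $n$ for which $f'g'\in I_{\lambda_n}$. Then $fg$ has rank at most $n$, and so $I_{\lambda_n}\subseteq N(fg)$.

If $f$ has rank $n$ and $\max\{n,2\}\leq r\leq\aleph_0$, then every $[f:k]$ contains elements of rank $r$ other than $f$. Hence the topology determines $\lambda_n$. If $f$ is a surjection whose kernel classes are all infinite, then every $[f:k]$ meets each of the five disjoint sets
$$C(f)\setminus\{f\},\quad I,\quad A(f)\setminus B(f),\quad B(f)\setminus C^+(f),\quad \transO\setminus(A(f)\cup B(f)).$$
The seven possible sets $K(f)\setminus\{f\}$ are different unions of these, so the topology determines $K$.
\end{proof}

The type $P$ gives the pointwise topology, and $\lambda_1=0$ gives the discrete one. The topologies of~\cite[Proposition 4.1]{MMP} are among those of type $E$, and the sets $C(f)$ are the classes of one of Mal'cev's congruences~\cite{Malcev}.

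Our goal is to show that there are no other examples. For the next four lemmas fix a first countable $T_1$ shift-continuous topology $\T$ on $\transO$. Convergence refers to $\T$ unless stated otherwise. Put
$$R(f,g)=\set{((\alpha)f,(\alpha)g)}{\alpha\in\Omega},\qquad \Delta_X=\set{(\alpha,\alpha)}{\alpha\in X}.$$
For nonempty $X\subseteq\Omega$, we call $R\subseteq X\times\Omega$ \emph{$X$-admissible} if there are $f\in\transO$ with image $X$, a sequence $g_j\to f$, and $c_j\in\transO$ fixing $X$ pointwise, such that $R\subseteq R(f,g_jc_j)$ for all $j$. Constant sequences show that $\Delta_X$ is $X$-admissible. If $R$ is $X$-admissible, then the following hold.
\begin{enumerate}
\item[(A1)] Every subset of $R$ is $X$-admissible, and so is the union of $R$ with any finite subset of $\Delta_X$ (since $g_j\to f$ pointwise).
\item[(A2)] The image of $R$ under a permutation $p$ of $\Omega$ is $(X)p$-admissible (multiply $f$ and $g_j$ on the right by $p$, and conjugate $c_j$).
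\item[(A3)] If $\emptyset\neq Y\subseteq X$, then $R\cap(Y\times\Omega)$ is $Y$-admissible (multiply $f$ and $g_j$ on the left by a map with image $(Y)f^{-1}$).
\end{enumerate}

The key step is that admissibility of the individual terms of a pointwise convergent sequence forces it to converge.

\begin{lem}\label{transfer-lem}
Let $u\in\transO$ have image $X$, and suppose that $h_k\to u$ pointwise. If every $R(u,h_k)$ is $X$-admissible, then $h_k\to u$.
\end{lem}

\begin{proof}
The hypotheses pass to subsequences, so it suffices to find a subsequence converging to $u$. We may thus assume that $h_k\in[u:k+1]$. Let $f_k$, $(g_{k,j})_j$, and $(c_{k,j})_j$ witness that $R(u,h_k)$ is $X$-admissible, and for $\alpha\in\Omega$ choose $t_{k,\alpha}\in\Omega$ with $(t_{k,\alpha})f_k=(\alpha)u$.

Let $\Sigma$ be the set of pairs $(\alpha,s)\in\Omega\times\Omega^\N$ such that $(s_k)f_k=(\alpha)u$ for all $k$, and $s_k=t_{k,\alpha}$ for all $k\geq\alpha$. Let $\Xi$ be the disjoint union of $\Omega$ and $\N\times\Omega$. Both sets are countably infinite. Fixing bijections between them and $\Omega$, we transport $\T$ to the set of maps $\Sigma\to\Xi$. Composition with fixed maps on both sides is then continuous, in either direction, between this space and $\transO$.

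Define $a_k:\Sigma\to\Omega$ by $(\alpha,s)a_k=s_k$. Let $b_k:\Omega\to\Xi$ fix $X$ pointwise and take each $\beta\notin X$ to $(k,\beta)$. Then $a_kf_kb_k$ is the map $w:(\alpha,s)\mapsto(\alpha)u$, whatever $k$ is. Hence $a_kg_{k,j}b_k\to w$ as $j\to\infty$, for each $k$. By first countability we can choose $j_k$ so large that, writing $g_k=g_{k,j_k}$ and $c_k=c_{k,j_k}$, we have $a_kg_kb_k\to w$, and $g_k$ agrees with $f_k$ at $t_{k,0},\dots,t_{k,k}$.

Let $b:\Xi\to\Omega$ fix $\Omega$ pointwise and take $(k,\beta)$ to $(\beta)c_k$, so that $b_kb=c_k$. For each $\alpha\in\Omega$ there is $(\alpha,s)\in\Sigma$ such that
$$(s_k)g_kc_k=(\alpha)h_k\quad\text{for all }k.$$
Indeed, for $k<\alpha$ a suitable $s_k$ exists because $R(u,h_k)\subseteq R(f_k,g_kc_k)$, and for $k\geq\alpha$ we have $(t_{k,\alpha})g_kc_k=(\alpha)u=(\alpha)h_k$. Let $a:\Omega\to\Sigma$ take each $\alpha$ to such a pair. Then $h_k=a(a_kg_kb_k)b\to awb=u$.
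\end{proof}

\begin{lem}\label{compose-lem}
Let $Q\subseteq X\times X$ and $R\subseteq X\times\Omega$ be $X$-admissible relations that contain $\Delta_X$. Then
$$Q\circ R=\set{(\alpha,\gamma)}{(\alpha,\beta)\in Q\text{ and }(\beta,\gamma)\in R\text{ for some }\beta}$$
is $X$-admissible. In particular, so is $Q\cup R$.
\end{lem}

\begin{proof}
Choose $f,v,h\in\transO$ such that $((\xi)f,(\xi)v,(\xi)h)$, for $\xi\in\Omega$, runs through precisely the triples $(\alpha,\beta,\gamma)$ with $(\alpha,\beta)\in Q$ and $(\beta,\gamma)\in R$, each infinitely often. Let $v_j$ agree with $f$ below $j$ and with $v$ elsewhere. For $i\geq j$ let $h_{j,i}$ agree with $v_j$ below $i$ and with $h$ elsewhere. Then $f$ and $v_j$ have image $X$, $R(f,v_j)\subseteq Q$, and $R(v_j,h_{j,i})\subseteq R$. By Lemma~\ref{transfer-lem}, $v_j\to f$, and $h_{j,i}\to v_j$ as $i\to\infty$. So every neighbourhood of $f$ contains some $h_{j,i}$, and hence a sequence of these converges to $f$. Since $Q\circ R\subseteq R(f,h_{j,i})$, the result follows.
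\end{proof}

For $n\geq1$ let $\lambda_n$ be the least cardinal such that $\{f\}\cup I_{\lambda_n}$ is a $\T$-neighbourhood of $f$ for every $f$ of rank $n$.

\begin{lem}\label{finite-lem}
The sequence $\lambda=(\lambda_n)$ is a rank sequence. If $u$ has finite rank $n$, then the sets $(\{u\}\cup I_{\lambda_n})\cap[u:k]$ are a neighbourhood base at $u$.
\end{lem}

\begin{proof}
Let $X=(\Omega)u$. For large $k$, every element of $[u:k]\setminus\{u\}$ has image containing $X$ and rank at least $\max\{n,2\}$. Hence $\lambda_n=0$ or $\lambda_n>\max\{n,2\}$. In the first case $u$ is isolated, so assume the second. For each $r<\lambda_n$ there is then a sequence $g_j\to f$, where $f$ has rank $n$ and every $g_j\neq f$ has rank at least $r$. After multiplying by a permutation and discarding some terms, $(\Omega)f=X$ and $\Delta_X\subseteq R(f,g_j)$.

We first show that $X\times X$ is $X$-admissible, which is trivial if $n=1$. If $n\geq2$, then for a sequence as above we can choose $c_j$ fixing $X$ such that $R(f,g_jc_j)$ contains a pair of distinct elements of $X$. Along a subsequence this pair is constant. By (A1) and (A2), $\Delta_X\cup\{(\alpha,\beta)\}$ is $X$-admissible for all $\alpha,\beta\in X$, and Lemma~\ref{compose-lem} applies.

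Next let $X\subseteq Y\subseteq\Omega$ with $|Y|<\lambda_n$, and take $g_j\to f$ as above for $r=|Y|$. If $Y$ is finite, choose $c_j$ fixing $X$ with $(\Omega)g_jc_j=Y$. Along a subsequence $R(f,g_jc_j)$ is then constant. If $Y$ is infinite, then along a subsequence there is a single $\alpha\in X$ with $((\alpha)f^{-1})g_j$ infinite, and we choose $c_j$ fixing $X$ with $\{\alpha\}\times Y\subseteq R(f,g_jc_j)$. Either way we obtain an $X$-admissible $R\supseteq\Delta_X$ whose set of second entries is $Y$. So $(X\times X)\circ R=X\times Y$ is $X$-admissible. By Lemma~\ref{transfer-lem}, every sequence in $I_{\lambda_n}$ converging to $u$ pointwise converges to $u$, which proves the second assertion.

It remains to show that $\lambda_n\geq\lambda_{n+1}$ when $\lambda_{n+1}\neq0$. Take $X\subset Y$ of sizes $n$ and $n+1$. Then $Y\times Y$ is $Y$-admissible, so $X\times Y$ is $X$-admissible, by (A3). Thus any $u$ with image $X$ is a limit of elements with image $Y$. Each of those is a limit of elements of rank $r$, whenever $n+1\leq r<\lambda_{n+1}$. So every neighbourhood of $u$ contains an element of rank $r$, and $\lambda_n>r$ for all such $r$.
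\end{proof}

We turn to elements of infinite rank, and write $\Delta=\Delta_\Omega$.

\begin{lem}\label{generic-lem}
Let $g_j\to f$, where $f$ has infinite rank and every $D_j=D(f,g_j)$ is nonempty, and let $\alpha,\beta\in\Omega$. Then the following relations are $\Omega$-admissible:
\begin{enumerate}
\item[$(1)$] $\{(\alpha,\beta)\}$;
\item[$(2)$] $\{\alpha\}\times\Omega$, provided that every $(D_j)g_j$ is infinite;
\item[$(3)$] $\Omega\times\{\beta\}$, provided that every $(D_j)f$ is infinite.
\end{enumerate}
If, in addition, every $(\Omega\setminus D_j)f$ is infinite, then in each case the union of the relation with $\Delta$ is $\Omega$-admissible.
\end{lem}

\begin{proof}
For any $b\in\transO$ we have $g_jb\to fb$, and $R(fb,g_jb)$ is the image of $R(f,g_j)$ under $b$. We construct a suitable $b$ by meeting countably many requirements in turn, each of which assigns finitely many new values. Let $R_j=R(f,g_j)\setminus\Delta$, and call a subset of $R_j$ a \emph{matching} if no two of its pairs share an entry.

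If infinitely many $R_j$ contain an infinite matching, then we can make $b$ map each of those onto $\Omega\times\Omega$, and so every relation is $\Omega$-admissible. We may therefore assume that no $R_j$ does. A maximal matching then provides a finite set that contains an entry of every pair in $R_j$. Consequently, in case (2) we have $\{\alpha_j\}\times Z_j\subseteq R_j$ for some $\alpha_j$ and infinite $Z_j$, and we pick $\beta_j\in Z_j$. In case (3) we have $Z_j\times\{\beta_j\}\subseteq R_j$ for some $\beta_j$ and infinite $Z_j$, and we pick $\alpha_j\in Z_j$. In case (1) we pick any $(\alpha_j,\beta_j)\in R_j$.

Pass to a subsequence on which each of $(\alpha_j)$ and $(\beta_j)$ is constant or injective. Since $\alpha_j\neq\beta_j$, by first assigning the images of the constant values, if any, we can build $b$ such that $((\alpha_j)b,(\beta_j)b)=(\alpha,\beta)$ for infinitely many $j$, and such that $b$ maps $(\Omega)f$, each $Z_j$, and each infinite $(\Omega\setminus D_j)f$ onto $\Omega$. For these $j$ the set $R(fb,g_jb)$ contains the required relation.
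\end{proof}

We are ready for the second main result.

\begin{theorem}\label{class-thrm}
Let $\Omega$ be countably infinite. Then the first countable $T_1$ shift-continuous topologies on $\transO$ are precisely the topologies $\T_{\lambda,K}$, where $(\lambda,K)$ is compatible. In particular, there are exactly $\aleph_0$ of them, and all are semigroup topologies.
\end{theorem}

\begin{proof}
Let $\T$ and $\lambda$ be as above. By Lemmas~\ref{transfer-lem} and~\ref{finite-lem} and (A3), it suffices to find a type $K$ compatible with $\lambda$ such that, for every $f$ of infinite rank, $K(f)$ is a neighbourhood of $f$, and $R(f,g)$ is $\Omega$-admissible for all $g\in K(f)$.

If all elements of infinite rank are isolated, take $K=E$. Otherwise, Lemma~\ref{generic-lem}(1), for some $\alpha\neq\beta$, and (A3) give a non-isolated element of each finite rank. So from now on $\lambda_\infty\geq\aleph_0$.

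Say that a property of pairs $(f,g)$ \emph{occurs} if there is a sequence $g_j\to f$, with $f$ of infinite rank and $g_j\neq f$, such that every $(f,g_j)$ has the property. If a property does not occur, then every $f$ of infinite rank has a neighbourhood in which no $g\neq f$ has it. We make three observations.

(a) \emph{If $g\notin B(f)$ occurs, then $\lambda_\infty=\aleph_1$.} By Lemma~\ref{generic-lem}(2) and (A3), $\{\alpha\}\times\Omega$ is $X$-admissible for each finite $X$ containing $\alpha$. So some element with image $X$ is a limit of elements of infinite rank.

(b) \emph{If $g\notin A(f)$ occurs, then $\Omega\times Y$ is $\Omega$-admissible whenever $|Y|<\lambda_\infty$.} Let $u$ be a surjection whose kernel classes are all infinite, and let $u_k$ agree with $u$ below $k$ and have value $0$ elsewhere. Then $u_k\to u$, by Lemma~\ref{generic-lem}(3), (A1), and Lemma~\ref{transfer-lem}. Hence, by Lemma~\ref{finite-lem}, every neighbourhood of $u$ contains a set of the form $I_{\lambda_\infty}\cap[u_k:l]$. Such a set contains some $h$ with $\Omega\times Y\subseteq R(u,h)$.

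(c) \emph{If $g\in A(f)$ occurs, then $\Delta\cup R$ is $\Omega$-admissible for every finite relation $R$.} For such pairs $(\Omega\setminus D(f,g))f$ is infinite, so this follows from Lemmas~\ref{generic-lem}(1) and~\ref{compose-lem}.

Suppose first that $g\notin A(f)$ does not occur. Then $A(f)$ is a neighbourhood of each $f$ of infinite rank, and $g\in A(f)$ occurs. If $g\in A(f)\setminus B(f)$ does not occur, then $K=C$ works, by (c). If it does occur, then $\lambda_\infty=\aleph_1$, by (a), and $\Delta\cup(Y\times\Omega)$ is $\Omega$-admissible for all finite $Y$, by Lemmas~\ref{generic-lem}(2) and~\ref{compose-lem}. So $K=A$ works.

Now suppose that $g\notin A(f)$ occurs. If $\lambda_\infty=\aleph_1$, then $K=P$ works, by (b). Let $\lambda_\infty=\aleph_0$. For every $f$ of infinite rank, $B(f)$ is then a neighbourhood of $f$, by (a), and $R(f,g)$ is $\Omega$-admissible for all $g\in I$, by (b). If $g\in B(f)\setminus C^+(f)$ occurs, then, as both $(D(f,g))f$ and $(\Omega\setminus D(f,g))f$ are infinite for such pairs, Lemmas~\ref{generic-lem}(3) and~\ref{compose-lem} show that $\Delta\cup(\Omega\times Y)$ is $\Omega$-admissible for all finite $Y$. So $K=B$ works. Otherwise $C^+(f)$ is a neighbourhood of each $f$ of infinite rank. In that case $K=C^+$ works if $g\in C(f)$ occurs, by (c), and $K=E^+$ works if it does not.
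\end{proof}

The next result shows what happens to~\cite[Theorem 3.4]{MMP} when the conditions that make up the word ``Polish'' are relaxed.

\begin{cor}\label{metric-cor}
Let $(\lambda,K)$ be compatible. Then the following hold.
\begin{enumerate}
\item[$(1)$] $\T_{\lambda,K}$ is metrizable if and only if either $K=P$, or $\lambda_\infty\leq\aleph_0$ and $K\in\{E,C\}$.
\item[$(2)$] $\T_{\lambda,K}$ is completely metrizable if and only if $K=P$ or $\lambda_\infty=0$.
\item[$(3)$] $\T_{\lambda,K}$ is separable and regular if and only if $K=P$.
\end{enumerate}
\end{cor}

\begin{proof}
If $K=P$, then the topology is $\P$, which is Polish. If $K\in\{E^+,C^+,B\}$ and $f$ is the identity, then $I$ is dense, so the closure of $K(f)\cap[f:k]$ is $[f:k]\not\subseteq K(f)$. Hence the topology is not regular.

Let $K\in\{E,C,A\}$. For a permutation $f$, the neighbourhood $A(f)$ consists of the maps that differ from $f$ at finitely many points. A countable set cannot meet all of these neighbourhoods, which proves (3).

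The set $I$ is closed. If $\lambda_\infty=\aleph_1$, then every open set containing $I$ contains a dense open set of $\P$. As $I$ is meagre in $\P$, it is not a $G_\delta$ set, and the topology is not metrizable. If $\lambda_\infty=\aleph_0$, then $I$ inherits the pointwise topology, in which it is meagre in itself. So the topology is not completely metrizable.

Finally, let $\lambda_\infty\leq\aleph_0$, so that $K\in\{E,C\}$. For $k\geq1$ put $n(f,k)=|\{(0)f,\dots,(k-1)f\}|$, and write $f\sim_kg$ if $g\in[f:k]$, and either $g\in K(f)$ or $f,g\in I_{\lambda_{n(f,k)}}$. These are decreasing equivalence relations, and for large $k$ the class of $f$ is $N(f)\cap[f:k]$. Hence the metric $d(f,g)=\inf(\{1\}\cup\set{2^{-k}}{f\sim_kg})$ induces the topology. Suppose that $\lambda_\infty=0$, and take a Cauchy sequence that is not eventually constant. It has a pointwise limit $f$, and for each $k$ it eventually lies in $I_{\lambda_{n(f,k)}}$. So $f$ has some finite rank $n$, and the sequence eventually lies in $I_{\lambda_n}$. It therefore converges to $f$, and $d$ is complete.
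\end{proof}

\section{Compactness}

We return to an arbitrary infinite set $\Omega$. A Hausdorff space is of \emph{pointwise countable type} if every point lies in a compact set that has a countable base of neighbourhoods. This property passes to closed subspaces, and is shared by first countable, locally compact, and \v{C}ech-complete spaces (see~\cite[Chapter 3]{Engelking}).

\begin{lem}\label{type-lem}
A $T_1$ shift-continuous topology on $\N^\N$ of pointwise countable type is first countable.
\end{lem}

\begin{proof}
Let $f$ lie in a compact set $L$ with a base of neighbourhoods $U_0,U_1,\dots$, and let $V$ be an open set containing $f$. The closed sets $[f:k]$ decrease to $\{f\}$, so one of them misses the compact set $L\setminus V$. For this $k$ the open set $V\cup(\N^\N\setminus[f:k])$ contains $L$, and hence contains some $U_l$. Thus $U_l\cap[f:k]\subseteq V$.
\end{proof}

Fix $\gamma\in\Omega$, let $c$ be the constant function with value $\gamma$, and let $t_{\alpha,\beta}\in\transO$ take $\alpha$ to $\beta$ and every other point to $\gamma$.

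\begin{lem}\label{constant-lem}
Let $\T$ be a nondiscrete $T_1$ shift-continuous topology on $\transO$ of pointwise countable type, and let $U$ be a neighbourhood of $c$. Then $\set{t_{\alpha,\beta}}{\beta\in\Omega}\subseteq U$ for all but finitely many $\alpha\in\Omega$.
\end{lem}

\begin{proof}
Take a non-isolated point, and a compact set containing it that has a countable base of neighbourhoods. If this set is finite, then the point has a countable neighbourhood base, and is the limit of an injective sequence. So in any case there is an infinite compact set $L$. As each $(\alpha)L$ is finite, we can find a countably infinite $\Gamma\subseteq\Omega$ such that $(\Gamma)L\subseteq\Gamma$ and the elements of $L$ have infinitely many distinct restrictions to $\Gamma$.

Let $e\in\transO$ be an idempotent with image $\Gamma$. Then $M=\set{x\in\transO}{exe=x}$ is a closed subsemigroup, which restriction identifies with $\Gamma^\Gamma$. It is not discrete, since it contains the infinite compact set $eLe$. By Lemma~\ref{type-lem} and Theorem~\ref{class-thrm}, its topology is some $\T_{\lambda,K}$ with $\lambda_1\geq3$. Enumerate $\Gamma$ as $\gamma_0,\gamma_1,\dots$, and let $s_k\in M$ fix $\gamma_k$ and take the rest of $\Gamma$ to $\gamma_0$. These elements have rank at most $2$, and so $s_k\to s_0$.

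Now let $\alpha_1,\alpha_2,\ldots\in\Omega$ be distinct, and let $\beta_1,\beta_2,\ldots\in\Omega$ be arbitrary. Let $a\in\transO$ take each $\alpha_k$ to $\gamma_k$ and all other points to $\gamma_0$. Let $b\in\transO$ take $\gamma_0$ to $\gamma$, and $\gamma_k$ to $\beta_k$ for $k\geq1$. Then $t_{\alpha_k,\beta_k}=as_kb\to as_0b=c$, and the lemma follows.
\end{proof}

\begin{theorem}\label{compact-thrm}
Let $\Omega$ be an infinite set, and let $\T$ be a $T_1$ shift-continuous topology on $\transO$. Then $\T$ is discrete in each of the following cases.
\begin{enumerate}
\item[$(1)$] $\T$ is locally compact.
\item[$(2)$] $\Omega$ is uncountable and $\T$ is of pointwise countable type (for instance, first countable or \v{C}ech-complete).
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\T$ is not discrete. In case (1), let $L$ be a compact neighbourhood of $c$. Lemma~\ref{constant-lem} gives $(\alpha)L=\Omega$ for all but finitely many $\alpha$. In case (2), let $L$ be a compact set containing $c$ with a countable base of neighbourhoods. Then $L$ is the intersection of these neighbourhoods, and Lemma~\ref{constant-lem} gives $(\alpha)L=\Omega$ for all but countably many $\alpha$. Either conclusion contradicts the finiteness of all the sets $(\alpha)L$.
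\end{proof}

Theorems~\ref{class-thrm} and~\ref{compact-thrm} require only separate continuity, whereas for uncountable $\Omega$ Theorem~\ref{weight-thrm} requires joint continuity. Among $T_1$ shift-continuous topologies of weight at most $\kappa$, the pointwise topology is unique if $\kappa=\aleph_0$ (Lemma~\ref{tree-lem}), and is not unique if $\kappa^{\aleph_0}=\kappa$ or $\kappa\geq\beth_\omega$ (Lemma~\ref{upper-lem} and Example~\ref{shift-eg}). Under the generalised continuum hypothesis this covers all infinite cardinals, but in general the following remains.

\begin{question}
Suppose that $\aleph_0<\kappa<\beth_\omega$ and $\theta(\kappa)>\kappa$. When is $\P$ the only $T_1$ shift-continuous topology on $\transO$ of weight at most $\kappa$? In particular, is it the only one if $\kappa=\aleph_1<2^{\aleph_0}$?
\end{question}

\end{document}
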